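# Affine Cauchy decomposition of crystal graphs for general linear Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Kwon's Cauchy decomposition of $(\mathfrak{gl}_{m|n},\mathfrak{gl}_{u|v})$-bicrystals to affine type and to arbitrary Borel orders. The isomorphism commutes with all Kashiwara operators and odd reflections on both sides. We determine the connected components in every rank, and we describe the support of a matrix by the keys of its image.

## 1. Introduction

Let $\mathbf M$ be the set of matrices indexing the monomials of $S(\mathbb C^{m|n}\otimes\mathbb C^{u|v})$. Working with the crystals of Benkart, Kang and Kashiwara [BKK], Kwon [K1, Theorem 3.11] obtained an isomorphism of bicrystals
$$\mathbf M\simeq\bigoplus_\lambda \mathbf B_{m|n}(\lambda)\times\mathbf B_{u|v}(\lambda),\tag{1.1}$$
where $\lambda$ satisfies both hook conditions and $\mathbf B_{m|n}(\lambda)$ consists of hook semistandard tableaux.

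This result has been extended in two directions. In finite type, symmetric super RSK bijections for arbitrary orderings of the letters were given by Muth [Mu] and Hage [Hag], and the bicrystal for the alternating order was studied in [K2]. In affine type, Kwon and Lee [KL] derived an affine RSK correspondence and its dual from the affine matrix-ball construction [CPY, CLP]. Imamura, Mucciconi and Sasamoto [IMS] used affine bicrystals to prove the $q$-Whittaker Cauchy identity bijectively. With Scrimshaw they recently treated transformed Hall–Littlewood polynomials [IMSS]. In these affine works each alphabet has only one parity, so no odd simple root occurs.

Our aim is to prove the affine version of (1.1) for all $m,n,u,v$. Let $\widehat{\mathbf M}$ be the set of periodic matrices indexing the monomials of $S(\mathbb C^{m|n}\otimes\mathbb C^{u|v}\otimes\mathbb C[z^{\pm1}])$. For each pair of Borel orders we construct a bijection
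$$\pi:\widehat{\mathbf M}\longrightarrow\bigsqcup_\lambda\{\,[S,T]\mid H_j(S)\le H_j(T)\,\}.\tag{1.2}$$
Here $S,T$ are periodic tabloids of shape $\lambda$, taken up to simultaneous shifts of their columns, and the $H_j$ are local energies. When $n,v\ge1$, every partition occurs. The map commutes with the affine Kashiwara operators and the odd reflections of both superalgebras (Theorem 3.3).

We then determine the connected components for these operators (Theorems 4.3 and 4.4). The cases $n=0$, $n=1$ and $n\ge2$ behave differently. If $\max(n,v)\ge2$, the components of shape $\lambda$ are indexed by the dominant weights of $\prod_tSL_{\lambda_t-\lambda_{t+1}}$. Odd reflections are essential here: without them, the $\ell$-th tensor power of the natural affine crystal has at least $2^{\ell-2mn}$ components whenever $m,n\geq 1$ (Proposition 4.5).

Finally, we show that a matrix vanishes on a quadrant exactly when certain affine keys of $S$ and $T$ satisfy explicit inequalities (Theorem 5.1). We know of no earlier criterion of this kind for the affine matrix-ball construction, even when $n=v=0$. It restricts (1.2) to a graded bijection for $S(\mathbb C^{m|n}\otimes\mathbb C^{u|v}\otimes\mathbb C[z])$, whose degree zero part is (1.1).

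The method of standardizing a periodic matrix and reading the dominance condition of [CPY] as a condition on tableaux is due to [KL]. The use of Demazure arrows in Section 5 follows [IMS]. As in [K1], we work with abstract crystal graphs and do not construct crystal bases of modules.

Section 2 introduces the operators and the tabloids. Section 3 proves (1.2), and Section 4 finds the components. Section 5 treats supports, the polynomial part and its character.

## 2. Crystal graphs for $\widehat{\mathfrak{gl}}_{m|n}$

### 2.1. Definitions

Let $m+n>0$ and $\mathbf B_{m|n}=\{\overline m<\dots<\overline1<1<\dots<n\}$, where barred letters are even and the others are odd. Put
$$\widehat{\mathbf B}_{m|n}=\{z^kb\mid k\in\mathbb Z,\ b\in\mathbf B_{m|n}\}.$$
The *standard order* compares first $k$ and then $b$. The letter $z^kb$ has the parity $|b|$ of $b$ and the weight $\epsilon_{z^kb}=\epsilon_b-k\delta$.

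**Definition 2.1.** A *Borel order* $\mathfrak b$ is a $z$-invariant total order on $\widehat{\mathbf B}_{m|n}$, isomorphic to $\mathbb Z$, which is standard on the even letters and on the odd letters. If $m+n\ge2$, a *simple root* of $\mathfrak b$ is a pair $\alpha=(a,b)$ of consecutive letters $a<b$, up to the action of $z$. It is *odd* if $|a|\ne|b|$. In that case, exchanging $z^ka$ and $z^kb$ for all $k$ gives a Borel order $\sigma_\alpha\mathfrak b$. If $m+n=1$, there are no simple roots.

Any two Borel orders are joined by such exchanges. Indeed, they disagree on finitely many $z$-orbits of pairs. If they differ, one such pair is consecutive in the first order, and exchanging it lowers the number of disagreements.

We define operators on finite words in $\{a,b\}$ as follows. The result is $0$ when the indicated change is impossible.

1. If $a,b$ are even, cancel factors $ab$ repeatedly, leaving $b^sa^t$. Then $f_\alpha$ changes the first surviving $a$ to $b$, and $e_\alpha$ changes the last surviving $b$ to $a$.
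2. If $a,b$ are odd, cancel factors $ba$, leaving $a^tb^s$. Then $f_\alpha$ changes the last surviving $a$, and $e_\alpha$ the first surviving $b$.
3. If $a$ is even and $b$ is odd, $f_\alpha$ changes the first letter of the word from $a$ to $b$, and $e_\alpha$ changes it from $b$ to $a$. The *odd reflection* $\sigma_\alpha$ moves the first letter to the end.
4. If $a$ is odd and $b$ is even, $f_\alpha,e_\alpha$ act in the same way on the last letter, and $\sigma_\alpha$ moves it to the front.

In cases 1 and 2 we put $\varepsilon_\alpha=s$ and $\varphi_\alpha=t$. The output of $\sigma_\alpha$ is a word for the order $\sigma_\alpha\mathfrak b$, and $\sigma_\alpha$ sends the empty word to itself. The rules for $e_\alpha,f_\alpha$ are the tensor product rules of [BKK, KO]. On insertion tableaux, $\sigma_\alpha$ is the switching of an even letter past an odd one (cf. [BSS]).

The *standardization* $\operatorname{st}\mathbf u$ of a word $\mathbf u$ numbers its letters in increasing order. Equal even letters are numbered from right to left, and equal odd letters from left to right. Column insert $\operatorname{st}\mathbf u$. Let $Q(\mathbf u)$ be the recording tableau and $P(\mathbf u)$ the insertion tableau with the original letters restored. This is the insertion used in [BR, K1].

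**Lemma 2.2.** *Let $x$ be $e_\alpha$, $f_\alpha$ or $\sigma_\alpha$. Then $P(\mathbf u)$ determines whether $x\mathbf u=0$. If $x\mathbf u\ne0$, it also determines $P(x\mathbf u)$, and $Q(x\mathbf u)=Q(\mathbf u)$.*

**Proof.** For even roots this is the usual compatibility of $\mathfrak{sl}_2$-crystals with Schensted insertion. In case 3, $\operatorname{st}\mathbf u$ has an ascent at position $t$ exactly when the $(t+1)$-st letter is odd. The shape is a hook, so $Q(\mathbf u)$ is equivalent to the word with its first letter deleted. The tableau $P(\mathbf u)$ is determined by its shape and content, so it is equivalent to the shape together with the deleted letter. Case 4 is the same with the last letter deleted. The operators only change or move the deleted letter. ∎

### 2.2. Periodic tabloids

A *periodic column of length $r$* is a weakly increasing map $c:\mathbb Z\to\widehat{\mathbf B}_{m|n}$ with $c(k+r)=zc(k)$ which repeats no even letter. Put
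$$c[d](k)=c(k+d),\qquad h_c(x)=\max\{k\mid c(k)\le x\},\qquad \operatorname{wt}c=\sum_{k=1}^r\epsilon_{c(k)}.$$
Thus $h_{c[d]}=h_c-d$.

Throughout, $\lambda$ is a partition of $N$ with column lengths $r_1\ge\dots\ge r_\ell$. A *block* is a maximal set of indices $j$ with the same $r_j$. A *periodic tabloid* of shape $\lambda$ is a sequence $T=(c_1,\dots,c_\ell)$ of periodic columns of these lengths, with no condition on rows. Its weight is $\sum_j\operatorname{wt}c_j$. We write $\mathcal C_{\mathfrak b}(\lambda)$ for the set of these tabloids and $\mathcal C_{m|n}(\lambda)=\bigsqcup_{\mathfrak b}\mathcal C_{\mathfrak b}(\lambda)$.

The *reading order* runs through the columns from right to left, and through each column by increasing $k$. The *$\alpha$-word* $\mathbf u$ of $T$ is formed by its entries equal to $a$ or $b$. To apply an operator $x$, write $x\mathbf u$ in the same places and extend periodically. By Lemma 2.2 the ascents of the standardized word are unchanged, so the result is a tabloid, or $0$.

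This makes $\mathcal C_{m|n}(\lambda)$ a colored graph. The group $\mathbb Z^\ell$ acts on it by automorphisms, through $T[\rho]=(c_1[\rho_1],\dots,c_\ell[\rho_\ell])$.

When $r_j=r_{j+1}$, let $H_j(T)$ be the least $d$ such that $c_j(k)\le c_{j+1}(k+d)$ for all $k$, with equality only at even letters. The symbol $H_j$ will be used only for such $j$. Clearly
$$H_j(T[\rho])=H_j(T)+\rho_j-\rho_{j+1}.\tag{2.1}$$

### 2.3. Standard tabloids

Identify $\widehat{\mathbf B}_{N|0}$ with $\mathbb Z$, where $z$ adds $N$. A tabloid $Y$ in this alphabet is *standard* if every integer occurs once. An integer $k$ is a *descent* if $k+1$ is read before $k$.

A *labelling* is a weakly increasing map $\xi:\mathbb Z\to\widehat{\mathbf B}_{m|n}$ with $\xi(k+N)=z\xi(k)$. It *fits* $Y$ if, whenever $\xi(k)=\xi(k+1)$, the integer $k$ is a descent exactly when $\xi(k)$ is even. In that case $\xi\circ Y$ is a tabloid.

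Conversely, number all entries of a tabloid $T$ by the rule defining $\operatorname{st}$. This gives an expression $T=\xi\circ Y$ with $\xi$ fitting $Y$. The fitting condition forces this numbering, so the expression is unique up to translation of the integers.

For an interval $J$ with $|J|\le N$, let $Y|_J$ be the word formed by the entries in $J$. Suppose that $N\ge3$ and exactly one of $k-1,k$ is a descent. The *move* $t_k$ exchanges, periodically, the first and the last of $k-1,k,k+1$ in reading order. These are consecutive integers in different columns, so $t_kY$ is standard.

On finite words the $t_k$ are the elementary dual equivalences. They preserve recording tableaux and act transitively on insertion tableaux of a given shape [Hai].

Let $T=\xi\circ Y$ have $\alpha$-word $\mathbf u$, and put $J=\xi^{-1}\{a,b\}$. Then $\operatorname{st}\mathbf u=Y|_J$, after renumbering. If $x\mathbf u\ne0$, Lemma 2.2 gives a product $t$ of moves inside $J$ with $t(\operatorname{st}\mathbf u)=\operatorname{st}(x\mathbf u)$. For any such $t$,
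$$xT=\xi'\circ tY.\tag{2.2}$$
Here $\xi'$ agrees with $\xi$ outside $J+N\mathbb Z$, lists the letters of $x\mathbf u$ in increasing order on $J$, and fits $tY$.

**Lemma 2.3.** *We have $H_j(\xi\circ Y)=H_j(Y)=H_j(t_kY)$. Hence $H_j$ is constant on the components of $\mathcal C_{m|n}(\lambda)$.*

**Proof.** Of two equal letters in different columns, the left one receives the smaller number exactly when they are even. This gives the first equality.

For $Y=(c_1,\dots,c_\ell)$ we have $H_j(Y)=\max_y\,(h_{c_{j+1}}(y)-h_{c_j}(y))$. The function being maximized has a step $+$ at each entry of $c_{j+1}$ and a step $-$ at each entry of $c_j$. Its set of values is unchanged by $t_k$ unless both exchanged letters lie in these two columns. In that case the third letter is read between them, so the steps at $k-1,k,k+1$ change by
$$(+,-,+)\leftrightarrow(-,+,+)\qquad\text{or}\qquad(-,+,-)\leftrightarrow(-,-,+).$$
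Neither change affects the maximum. The last assertion follows from (2.2). ∎

## 3. Bicrystal graphs of periodic matrices

### 3.1. Periodic matrices

Let $\widehat{\mathbf M}$ consist of the matrices $A=(a_{bb'})$ of non-negative integers, indexed by $\widehat{\mathbf B}_{m|n}\times\widehat{\mathbf B}_{u|v}$, such that

- $a_{zb,zb'}=a_{bb'}$, and the support has finitely many $z$-orbits;
- $a_{bb'}\le1$ if $|b|\ne|b'|$.

The *size* of $A$ is $\sum a_{bb'}$ and its *weight* is $\sum a_{bb'}(\epsilon_b,\epsilon_{b'})$, both summed over $z$-orbits. The weight is defined modulo $(\delta,\delta)$.

Fix a Borel order on each alphabet. Read $A$ by increasing columns, recording each row index $b$ with multiplicity $a_{bb'}$. Even columns are read in decreasing order of rows, and odd columns in increasing order. The letters $a,b$ in this reading form the *$\alpha$-word* $\mathbf u$ of $A$.

To define $xA$, place the $t$-th letter of $x\mathbf u$ in the column of the $t$-th letter of $\mathbf u$, and extend periodically. A word can be read from an even (resp. odd) column exactly when its standardization is decreasing (resp. increasing). So $xA\in\widehat{\mathbf M}\cup\{0\}$ by Lemma 2.2. For the second alphabet put $x^*A=(xA^t)^t$. For the standard orders these rules extend those of [K1, §3].

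Let $\mathcal M$ be the resulting graph. Its vertices are matrices equipped with a pair of Borel orders.

Let $\widetilde S_N$ be the group of bijections $w$ of $\mathbb Z$ with $w(k+N)=w(k)+N$. We view $w$ as the word $\cdots w(0)w(1)\cdots$. Descents, fitting, $w|_J$ and $t_kw$ are then defined as in §2.3.

**Lemma 3.1.** *The formula*
$$a_{bb'}=\#\{k\mid \xi(w(k))=b,\ \eta(k)=b'\}$$
*gives a bijection between matrices of size $N>0$ and triples $(\xi,w,\eta)$ in which $\xi$ fits $w$ and $\eta$ fits $w^{-1}$. Triples are taken up to translations of positions and of values.*

**Proof.** The row and column sums determine $\xi$ and $\eta$ up to translation. The fitting conditions say that $w$ is monotone on each fiber of $\eta$, and $w^{-1}$ on each fiber of $\xi$. The direction is decreasing over even letters and increasing over odd ones.

Given $A$, this determines a subinterval of $\eta^{-1}(b')$ and one of $\xi^{-1}(b)$, each with $a_{bb'}$ elements, which $w$ must match. The direction of the matching is prescribed once by $|b|$ and once by $|b'|$. The two prescriptions agree exactly when $|b|=|b'|$ or $a_{bb'}\le1$. ∎

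The triple of $A^t$ is $(\eta,w^{-1},\xi)$. The $\alpha$-word of $A$ has standardization $w|_J$ for $J=\xi^{-1}\{a,b\}$.

### 3.2. The affine matrix-ball construction

Write $[S,T]$ for a pair of tabloids of the same shape modulo $(S,T)\sim(S[\rho],T[\rho])$. Call it *dominant* if $H_j(S)\le H_j(T)$ for all $j$. Choose $\gamma\in\mathbb Z^\ell$ with $\gamma_{j+1}-\gamma_j=H_j(T)-H_j(S)$ inside each block, and put
$$\nu(S,T)=\gamma-\operatorname{rev}\gamma,$$
where $\operatorname{rev}$ reverses each block. This depends only on $[S,T]$.

A column in $\mathbb Z$ is *normalized* if $h_c(0)=0$. A *stream of altitude $d$* is a set $\{(c'(k),c(k+d))\mid k\in\mathbb Z\}$, where $c,c'$ are normalized columns of the same length.

The affine matrix-ball construction assigns to $w\in\widetilde S_N$ a sequence of streams, with positions in the first coordinate and values in the second. Their values form a standard tabloid $Y$ and their positions a standard tabloid $Z$. We write $\Phi(w)=[Y,Z]$. The triple $(P,Q,\rho)$ of [CPY, CLP, KP] is our $[P[\rho],Q]$, where the rows of $P,Q$ become normalized columns. The local charges used there are our $H_j$.

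We use the following known properties. A summary of the first, second and fourth is in [KP, §2.2].

**(A1)** $\Phi$ is a bijection from $\widetilde S_N$ onto the dominant pairs of standard tabloids of size $N$ ([CPY, Theorem 5.12], [CLP, Theorem 5.10]). By construction it commutes with translations of positions and of values. The sum of the altitudes is $\sum_{k=1}^N(\lceil w(k)/N\rceil-1)$.

**(A2)** $w$ and $Y$ have the same descents, and so do $w^{-1}$ and $Z$ [CLP, Proposition 3.6].

**(A3)** Suppose that $w'$ arises from $w$ by periodically exchanging two adjacent positions, and that the descent sets of $w^{-1}$ and $w'^{-1}$ are incomparable. Then $P'=P$, and $Q'$ arises from $Q$ by exchanging two residues $i,i+1$. If $i\not\equiv0\pmod N$, then $\rho'=\rho$ [CLP, Theorem 3.11].

**(A4)** $\Phi(w^{-1})=[Z[\nu],Y]$ with $\nu=\nu(Y,Z)$ ([CLP, Proposition 3.1], [KP, §2.2]).

**(A5)** Let $Y_0$ be the periodic extension of the filling of $\lambda$ by $1,\dots,N$ row by row. If $\Phi(w)=[Y_0[\rho],Y_0]$, then the graph of $w$ is a disjoint union of $\ell$ streams with altitudes $\rho_1,\dots,\rho_\ell$ [KP, Theorem 4.2].

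**Lemma 3.2.** *Let $\Phi(w)=[Y,Z]$.*

1. *The move $t_k$ applies to $w^{-1}$ exactly when it applies to $Z$, and then $\Phi((t_kw^{-1})^{-1})=[Y,t_kZ]$.*
2. *For every interval $J$ with $|J|\le N$, we have $P(w^{-1}|_J)=P(Z|_J)$.*

**Proof.** (1) The first claim is (A2). By translation assume $k=2$. The move switches which of $1,2$ is a descent, so (A3) applies. By (A2), the exchange of $i,i+1$ in $Z$ makes the same switch.

This exchange can affect only the descents at $i-1,i,i+1$. Hence $i\equiv1$ or $2$, or else $N=3$ and $i\equiv3$. In the last case, let $y_1,y_2$ be the indices of the columns containing $1,2$ in whichever of the two tabloids has descent $1$. Then $y_1<y_2$, while descent $2$ in the other tabloid requires $y_2<y_1$. So this case is impossible, and the altitudes are unchanged. Of the two exchanges $i=1,2$, only $t_2$ makes the required switch.

(2) Let $U,U'$ be the row insertion tableaux of the two words. By (1) and (A2), the same sequences of moves apply to $U$ and $U'$, and they produce equal descent sets.

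Choose a sequence carrying $U$ to the tableau of its shape $\mu$ filled row by row. A standard Young tableau with the same descents has shape dominating $\mu$, and it equals that tableau if its shape is $\mu$. Thus the shape of $U'$ dominates that of $U$. By symmetry the shapes agree, and then $U=U'$. Column insertion gives their transposes. ∎

### 3.3. The isomorphism

For $A$ with triple $(\xi,w,\eta)$ and $\Phi(w)=[Y,Z]$, define
$$\pi(A)=[\xi\circ Y,\ \eta\circ Z].$$
The zero matrix is sent to the empty pair.

**Theorem 3.3.** *For every pair of Borel orders, $\pi$ is a weight-preserving bijection from $\widehat{\mathbf M}$ onto the dominant pairs of periodic tabloids. If $\pi(A)=[S,T]$, then*
$$\pi(A^t)=[T[\nu],S],\qquad \pi(xA)=[xS,T],\qquad\pi(x^*A)=[S,xT],$$
*where $\nu=\nu(S,T)$ and $x$ is any Kashiwara operator or odd reflection. In the last two formulas, one side is $0$ exactly when the other is. In particular, the two families of operators commute.*

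**Proof.** Bijectivity follows from Lemma 3.1, (A1), (A2), the uniqueness of $T=\xi\circ Y$, and Lemma 2.3. The graph of $w$ and the union of its streams use each position and each value once. Together with the formula for the altitudes in (A1), this shows that weights are preserved. The formula for $A^t$ is (A4).

Let $\alpha=(a,b)$ be a simple root of the second alphabet and put $J=\eta^{-1}\{a,b\}$. The $\alpha$-words $\mathbf u$ of $A^t$ and $\mathbf u'$ of $T$ have the same content. Their standardizations are $w^{-1}|_J$ and $Z|_J$. So $P(\mathbf u)=P(\mathbf u')$ by Lemma 3.2(2).

By Lemma 2.2, either $x\mathbf u=x\mathbf u'=0$ or $P(x\mathbf u)=P(x\mathbf u')$. In the second case choose a product $t$ of moves carrying $P(\operatorname{st}\mathbf u)$ to $P(\operatorname{st}x\mathbf u)$. Both $t$ and $x$ preserve recording tableaux. Hence
$$t(\operatorname{st}\mathbf u)=\operatorname{st}(x\mathbf u),\qquad t(\operatorname{st}\mathbf u')=\operatorname{st}(x\mathbf u').$$
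Thus $xT=\eta'\circ tZ$ as in (2.2).

Put $w'=(tw^{-1})^{-1}$. Lemma 3.2(1) gives $\Phi(w')=[Y,tZ]$, so $(\xi,w',\eta')$ satisfies both fitting conditions by (A2). Its matrix is $x^*A$. This proves $\pi(x^*A)=[S,xT]$.

Apply this formula to $A^t$ and transpose back. Since $x$ commutes with shifts and preserves $\nu$ by Lemma 2.3, we obtain $\pi(xA)=[xS,T]$. ∎

**Example 3.4.** Take $m|n=1|1$ and $u|v=0|2$, with the standard orders. Let the non-zero entries of $A$ be $a_{z\overline1,1}=a_{z1,1}=a_{1,2}=1$ and their translates. On $1,2,3$ we have $\xi=(\overline1,1,1)$, $w=(4,5,3)$ and $\eta=(1,1,2)$. The streams are generated by $\{(1,3),(2,5)\}$ and $\{(3,4)\}$. Displaying $c_j(1),\dots,c_j(r_j)$ as the $j$-th column,
$$\pi(A)=\left[\begin{matrix}1&z\overline1\\ z1&\end{matrix}\ ,\quad\begin{matrix}1&2\\1&\end{matrix}\right].$$
For $\alpha=(\overline1,1)$, both $A$ and the first tabloid have $\alpha$-word $\overline1\,1\,1$.

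## 4. Decomposition into connected components

### 4.1. Components of $\mathcal C_{m|n}(\lambda)$

We assume that $\mathcal C_{m|n}(\lambda)$ is non-empty, that is, $n\ge1$ or $r_1\le m$. Let $X_\lambda\subset\mathbb Z^\ell$ be the group of vectors constant on blocks, and put
$$X^{m|n}_\lambda=\begin{cases}X_\lambda& n\ge2,\\ \{\rho\in X_\lambda\mid \rho\text{ is constant on }\{j\mid r_j\ge m\}\}& n=1,\ m\ge1,\\ \{\rho\in X_\lambda\mid\rho_j=0\text{ if }r_j=m\}&n=0,\\ 0& n=1,\ m=0.\end{cases}$$

Two observations will be used repeatedly.

**(a)** A tabloid with entries of only one parity is a vertex for every Borel order, and these vertices are joined by odd reflections. Every simple root of the odd alphabet, or of the even alphabet, is simple for some Borel order. Hence paths in $\mathcal C_{0|n}(\lambda)$ and in $\mathcal C_{m|0}(\lambda)$ give paths in $\mathcal C_{m|n}(\lambda)$.

**(b)** Let $\alpha=(a,b)$ be odd. Call a column *active* if it contains $a$ or $b$. Mark it $1$ if it contains the even one of these letters, and $0$ otherwise. If $a$ is even, $f_\alpha$ changes the first mark in reading order from $1$ to $0$, and $\sigma_\alpha$ moves each mark cyclically to the preceding active column. If $a$ is odd, $f_\alpha$ changes the last mark from $0$ to $1$, and $\sigma_\alpha$ is the inverse rotation.

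**Lemma 4.1.** *The group $\mathbb Z^\ell$ acts transitively on the components of $\mathcal C_{m|n}(\lambda)$. If $n\ge1$, every component contains a tabloid with only odd entries.*

**Proof.** Suppose first that $mn=0$. The quotient by $\mathbb Z^\ell$ is then a point or a tensor product of Kirillov–Reshetikhin crystals of affine type $A$. Such products are connected [AK, Ok].

Now let $m,n\ge1$. In a given component, choose a vertex with the fewest even entries per period. Subject to this, maximize the sum $\Theta$ of their column indices.

Suppose that an even letter occurs. If its successor is even and absent, the corresponding $f$ makes the successor occur without changing either statistic. Repeating this, we may assume that an even letter $a$ occurs whose successor $b$ is odd. Let $\alpha=(a,b)$.

If the first mark is $1$, then $f_\alpha$ lowers the number of even entries. If it is $0$, then $\sigma_\alpha$ moves every $a$ to a column further right and raises $\Theta$. Both contradict our choice. So all entries are odd, and transitivity follows from (a) and the case $m=0$. ∎

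All components therefore have the same stabilizer in $\mathbb Z^\ell$. It lies in $X_\lambda$ by (2.1) and Lemma 2.3.

**Lemma 4.2.** *For $m|n=0|2$, the stabilizer is $X_\lambda$.*

**Proof.** We work in $B=\mathcal C_{0|2}(\lambda)/\mathbb Z^\ell$ and number the columns in reading order, so that their lengths weakly increase. Let $f_1,f_0$ belong to the roots $(1,2)$ and $(2,z1)$. A closed path in $B$ lifts to a path from some $T$ to $T[\rho]$. We call $\rho$ its *displacement*. Its $i$-th entry is the signed number of $f_1$-arrows acting on column $i$.

Suppose that column $i$ contains the letters $1,2$ with multiplicities $x_i,y_i$. Put
$$g_0=0,\qquad g_i=g_{i-1}+x_i-y_i,\qquad I_i=[\,g_{i-1}-y_i,\ g_{i-1}+x_i\,].$$
The interval $I_i$ has the length of the column and contains $g_{i-1}$ and $g_i$. Given the earlier columns, every integer interval of that length containing $g_{i-1}$ arises from a unique column. The union of the $I_i$ is an interval $U(b)$ containing $0$. We call its length the *width* of the vertex $b$.

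The cancellation rule takes the following form.

- If $\max U(b)>0$, then $f_1$ acts on the first column whose interval reaches $\max U(b)$. That interval moves by $-1$ and all later ones by $-2$.
- If $\min U(b)<0$, then $f_0$ acts on the first column whose interval reaches $\min U(b)$. That interval moves by $+1$ and all later ones by $+2$.

In the remaining cases the operators give $0$.

Let $s$ be the largest column length. We prove by induction on the number of blocks that $B$ has a connected subgraph $\Gamma$ with three properties:

1. all its vertices have width at most $s+1$;
2. some vertex has width $s$;
3. its closed paths realize all displacements in $X_\lambda$.

For the empty shape take $s=0$ and $U=\{0\}$. Otherwise remove the $k$ columns of length $s$, and let $\Gamma'$ be the subgraph for the remaining shape. Its vertices have width at most $s$, and one has width less than $s$.

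For $b\in\Gamma'$, write $(b,I)$ for the extension of $b$ whose last $k$ intervals all equal $I$. It exists exactly when $I$ has length $s$ and contains the final value $g_i$ of $b$. Call it *good* if $I\supset U(b)$. The good intervals for $b$ form a non-empty set of consecutive translates.

*Step 1: slides.* Suppose that $(b,I)$ is good and $(b,I+1)$ exists. Apply $k$ operators $f_1,f_0,f_1,\dots$ to $(b,I+1)$, in this order. After $i$ steps, the first $i$ of the last $k$ intervals equal $I$ and the others equal $I+(-1)^i$. Indeed, each operator acts on the first interval not contained in $I$. We thus reach $(b,I)$, acting once on each of the last $k$ columns and never on $b$.

Similarly $f_0,f_1,f_0,\dots$ carries $(b,I-1)$ to $(b,I)$. All widths along these *slides* are at most $s+1$. In particular, slides connect all good vertices over $b$.

*Step 2: lifting arrows.* Let $b'=f_1b$ be an arrow of $\Gamma'$. Choose the good $(b,I)$ with $\max I=\max U(b)$. Then $f_1(b,I)=(b',I-2)$. Since $\max U(b')=\max U(b)-1$ and $b'$ has width at most $s$, the vertex $(b',I-1)$ is good. A slide joins $(b',I-2)$ to it. Arrows $f_0$ lift in the same way, using minima.

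*Step 3: closed paths.* Let $\Gamma$ consist of all these slides and lifted arrows. It is connected and has properties 1 and 2. Each closed path of $\Gamma'$ lifts to one of $\Gamma$ with the same displacement on the shorter columns.

Finally, take $b\in\Gamma'$ of width less than $s$. It has two good intervals $I,I+1$. Slide from $(b,I+1)$ to $(b,I)$ by $f_1,f_0,\dots$, and back by $f_0,f_1,\dots$. Each of the last $k$ columns receives one $f_1$ and one $f_0$. So the displacement is $1$ on their block and $0$ elsewhere. The displacements form a subgroup of $X_\lambda$, and property 3 follows. ∎

**Theorem 4.3.** *The group $\mathbb Z^\ell/X^{m|n}_\lambda$ acts simply transitively on the components of $\mathcal C_{m|n}(\lambda)$. For $n\ge2$, the components are exactly the level sets of $(H_j)_j$.*

**Proof.** It remains to compute the stabilizer. The case $m+n=1$ is immediate.

*Case 1: $n\ge2$.* Consider tabloids with entries $z^k1,z^k2$. The operator $f_0$ of Lemma 4.2 can be realized in $\mathcal C_{0|n}(\lambda)$: raise every $2$ to $n$, apply $f_{(n,z1)}$, and lower every $n$ to $2$. By (a) and Lemma 4.2 the stabilizer is $X_\lambda$. The last assertion of the theorem follows from (2.1).

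*Case 2: $n=0$.* A column of length $m$ contributes a cancelled factor $ab$ to every $\alpha$-word, so no operator changes it. Hence the stabilizer lies in $X^{m|0}_\lambda$.

Identify the alphabet with $\mathbb Z$. Call a tabloid *nested* if the sets of entries of its columns are nested. In a nested tabloid the surviving letters of an $\alpha$-word are all equal. So a power of $e_\alpha$ or $f_\alpha$ applies the simple reflection to the weight of every column, and the result is nested. Every element of the affine Weyl group therefore acts on all columns simultaneously along some path.

Start from $c_j(k)=k$ for $1\le k\le r_j$. For $1\le t<m$, apply the affine permutation with $t\mapsto t+m$ and $t+1\mapsto t+1-m$ which fixes the other residue classes pointwise. It shifts the columns of length $t$ by one and fixes the others. These shifts generate $X^{m|0}_\lambda$.

*Case 3: $n=1$, $m\ge1$.* For a column $c$ of length $r\ge m$, insert one more copy of each odd letter, by setting
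$$h_{\theta c}(x)=h_c(x)+\max\{k\mid z^k1\le x\}.$$
Every column of length $r+1$ contains the odd letters, so $\theta$ is a bijection onto these columns. It commutes with shifts.

Applying $\theta$ to one column does not change the $\alpha$-words of even roots. For odd roots, a column of length at least $m$ is always active, and $\theta$ preserves its mark. By (b), $\theta$ commutes with all operators. We may therefore replace each $r_j$ by $\min(r_j,m)$. We must then show that the stabilizer is $X_\lambda$.

It contains $X^{m|0}_\lambda$ by (a) and Case 2. Let $\zeta$ send every even letter to the next even letter and fix the odd ones. Acting on entries and on Borel orders, $\zeta$ is an automorphism of the underlying graph. It preserves every component, by (a) and the second assertion of Lemma 4.1.

Take $T$ with only even entries. By Lemma 4.1, $\zeta T$ is joined in $\mathcal C_{m|0}(\lambda)$ to some $T[\rho]$. So $\rho$ lies in the stabilizer. A column of length $m$ is shifted by one under $\zeta$ and is unchanged along this path. Hence $\rho_j=1$ when $r_j=m$, and $\rho$ together with $X^{m|0}_\lambda$ generates $X_\lambda$. ∎

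The case $n=0$ is known from level zero extremal weight crystals [BN, NS, KL]. The analogous question for Knuth moves is answered in [CLP]. A connectivity theorem for certain subgraphs of products of Kirillov–Reshetikhin crystals appears in [IMSS]; we have not used it.

### 4.2. Decomposition of $\mathcal M$

Choose components $\mathcal B_{m|n}(\lambda)$ and $\mathcal B_{u|v}(\lambda)$ on which all $H_j$ vanish. Write $X=X^{m|n}_\lambda$ and $X'=X^{u|v}_\lambda$. Let $\mathcal D_\lambda\subset\mathbb Z^\ell$ consist of the vectors that weakly increase on each block.

**Theorem 4.4.** *The map $\pi$ gives a decomposition into connected components*
$$\mathcal M\simeq\bigoplus_\lambda\ \bigoplus_{\rho\in\mathcal D_\lambda/(X+X')}\bigl(\mathcal B_{m|n}(\lambda)[\rho]\times\mathcal B_{u|v}(\lambda)\bigr)\big/(X\cap X'),$$
*where $X\cap X'$ acts by simultaneous shifts. The sum is over all partitions, subject only to $r_1\le m$ if $n=0$ and $r_1\le u$ if $v=0$.*

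**Proof.** By Theorem 4.3, every pair has the form $[S[\rho],T]$ with $S\in\mathcal B_{m|n}(\lambda)$ and $T\in\mathcal B_{u|v}(\lambda)$. By (2.1), it is dominant exactly when $\rho\in\mathcal D_\lambda$. For fixed $\rho$ these pairs form a component, by Theorem 3.3.

An equality $[S[\rho],T]=[S'[\rho'],T']$ means that $T'=T[\mu]$ and $S'=S[\rho-\rho'+\mu]$ for some $\mu$. These tabloids lie in the chosen components exactly when $\mu\in X'$ and $\rho-\rho'+\mu\in X$. This gives both the index set and the quotient. ∎

The next result shows that Lemma 4.1 fails if odd reflections are omitted.

**Proposition 4.5.** *Let $m,n\ge1$, $\ell\ge2mn$ and $\lambda=(\ell)$. For every Borel order $\mathfrak b$, the graph $\mathcal C_{\mathfrak b}(\lambda)/\mathbb Z^\ell$ has at least $2^{\ell-2mn}$ components under the Kashiwara operators.*

**Proof.** Its vertices are words of length $\ell$ in $m+n$ cyclically ordered letters. Cut the cycle into arcs, each consisting of $m_i\ge1$ even letters followed by $n_i\ge1$ odd ones. For each arc choose a word whose insertion tableau has shape $(n_i^{m_i})$. Their concatenation $\mathbf p$ has length at most $mn$.

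Operators inside the arcs preserve these shapes [BKK]. The shape $(n_i^{m_i})$ is not an $(m_i-1,n_i-1)$-hook. So every word obtained from $\mathbf p$ by these operators contains $a$ or $b$, for each simple root $(a,b)$ of type (even, odd).

Reversing words and exchanging parities preserves the rules of §2.1. It gives a word $\mathbf s$ of length at most $mn$ with the corresponding property for the roots of type (odd, even).

Start from a word $\mathbf p\,\mathbf v\,\mathbf s$. An operator that changes a letter of the prefix acts on the prefix as that same operator, and likewise for the suffix. By induction along any path, roots of type (even, odd) act only on the prefix, and those of type (odd, even) only on the suffix. Thus the parities of the letters of $\mathbf v$ never change, and they may be chosen freely. ∎

## 5. Keys and the polynomial part

### 5.1. Affine keys

Let $c,c'$ be columns in $\widehat{\mathbf B}_{N|0}=\mathbb Z$ of lengths $r\ge r'$. Define $R(c,c')=(\tilde c',\tilde c)$ by
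$$h_{\tilde c'}=h_c+\mu,\qquad h_{\tilde c}=h_{c'}-\mu,\qquad \mu(x)=\max_{y\ge x}\bigl(h_{c'}(y)-h_c(y)\bigr).\tag{5.1}$$
This is the matching rule of Nakayashiki and Yamada [NY] for the affine combinatorial $R$-matrix, written in terms of heights. The new columns have lengths $r',r$, and $R$ commutes with all Kashiwara operators.

For $T\in\mathcal C_{N|0}(\lambda)$, use $R$ to carry the $j$-th column to the left end, and call the resulting column $k_j^-(T)$. Carrying it to the right end gives $k_j^+(T)$. By (5.1), these constructions commute with translation of the letters, and $k_j^\pm(T)=c_j$ if $T$ is nested.

For an arbitrary tabloid $T=\xi\circ Y$, define its *keys* by
$$K_j^\pm(T)=\xi\circ k_j^\pm(Y).$$
They are weakly increasing periodic maps, so their heights are defined. For columns of equal length, (5.1) reads $R(c_j,c_{j+1})=(c_j[-H_j],c_{j+1}[H_j])$. We obtain
$$K_j^\pm(T[\rho])=K_j^\pm(T)[\rho_j],\qquad K^\pm_j(T)=K^\pm_{j+1}(T)[H_j(T)]\quad\text{if }r_j=r_{j+1}.\tag{5.2}$$

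**Theorem 5.1.** *Let $\pi(A)=[S,T]$, $x\in\widehat{\mathbf B}_{m|n}$ and $y\in\widehat{\mathbf B}_{u|v}$. The following are equivalent:*

1. *$a_{bb'}=0$ whenever $b\le x$ and $b'>y$;*
2. *$h_{K_j^-(S)}(x)\le h_{K_j^+(T)}(y)$ for all $j$.*

**Proof.** *Step 1: reduction to even letters.* Translate the triple of $A$ so that each of $\xi(k)\le x$ and $\eta(k)\le y$ is equivalent to $k\le0$. Both conditions then become conditions on the permutation matrix of $w$. If $\ell=1$, the graph of $w$ is its own stream and the assertion is clear. So assume $r_1<N$.

It suffices to prove, for every $A$ of shape $\lambda$ with both alphabets equal to $\widehat{\mathbf B}_{N|0}$, the equivalence of
$$\text{(i)}\ \ a_{bb'}=0\ \text{ for }b\le0<b',\qquad\text{(ii)}\ \ h_{k_j^-(S)}(0)\le h_{k_j^+(T)}(0)\ \text{ for all }j.$$
Index the root $(i,i+1)$ by $i\bmod N$.

*Step 2: invariance.* For $i\not\equiv0$, an $i$-arrow on either side moves no entry across the boundary of the quadrant. It commutes with $R$ and changes no height at $0$. So it preserves the truth values of (i) and (ii).

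Consider an arrow $A\to f_0A$ with $\varphi_0(A)=\varphi_0(S)\ge2$. Then $f_0$ does not change the last letter $0$ of the word. Hence the last non-zero column in row $0$ of $A$ is unchanged. The translated pairs of rows lie entirely in the range $b\le-1$ or in the range $b>0$. So (i) is unaffected.

After applying $R$-matrices, $k_j^-(S)$ is the column read last, and it contains at most one $0$. So $f_0$ does not change it, and (ii) is unaffected as well.

Likewise, if $\varepsilon_0(T)\ge2$, then $e_0^*$ does not change the first letter $1$ of the word. It preserves the first non-zero row in column $1$ of $A$. It also preserves every $k_j^+(T)$, which is read first. So both conditions are again unaffected.

*Step 3: reduction to nested tabloids.* A tensor product of one-column Kirillov–Reshetikhin crystals of type $A^{(1)}_{N-1}$ remains connected when the first arrow of each $0$-string is deleted. The same holds with the last arrow instead ([FSS, ST]; see [LL, §2] for both forms).

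By Theorem 3.3 and Step 2, we may thus assume $\pi(A)=[U[\rho],U]$, where $U$ has $c_j(k)=k$ for $1\le k\le r_j$. Since $U$ is nested, (ii) says that all $\rho_j\ge0$.

The standardization of $U$ is the tabloid $Y_0$ of (A5). So the graph of $w$ is a union of streams of altitudes $\rho_1,\dots,\rho_\ell$. Condition (i) says that $w(k)>0$ for $k>0$. A stream has this property exactly when its altitude is non-negative. Hence (i) also says that all $\rho_j\ge0$. ∎

**Remark 5.2.** The opposite quadrants are covered by applying the theorem to $\pi(A^t)=[T[\nu],S]$. We thus obtain the image of the matrices supported between any two periodic staircases. For finite matrices with even letters, criteria in terms of keys are due to Lascoux [La] and Choi and Kwon [CK] for staircases, and to Pena [Pe] for skew Ferrers shapes.

### 5.2. The polynomial part

Take Borel orders in which $\mathbf B_{m|n}$ and $\mathbf B_{u|v}$ are intervals, for instance the standard ones. In either alphabet let $o$ be the letter immediately before this interval. Let $\mathbf C_{m|n}(\lambda)$ be the set of tabloids with $h_{c_j}(o)=0$ for all $j$. It is the finite set of fillings of $\lambda$ by $\mathbf B_{m|n}$ with semistandard columns. On it define
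$$D_j^-(T)=h_{K_j^-(T)}(o),\qquad D_j^+(T)=-h_{K_j^+(T)}(o),\qquad D^\pm=\sum_jD_j^\pm.$$

Let $b,b'$ range over the finite alphabets. Let $\widehat{\mathbf M}_+$ consist of the matrices with $a_{z^kb,b'}=0$ for $k<0$, and put $\deg A=\sum k\,a_{z^kb,b'}$. Write $\pi(A)$ uniquely as $[S[\rho],T]$ with $S\in\mathbf C_{m|n}(\lambda)$ and $T\in\mathbf C_{u|v}(\lambda)$, and set
$$\kappa_j=\rho_j-D_j^-(S)-D_j^+(T).$$

**Corollary 5.3.** *The map $A\mapsto(S,T,\kappa)$ is a content-preserving bijection*
$$\widehat{\mathbf M}_+\longrightarrow\bigsqcup_\lambda\mathbf C_{m|n}(\lambda)\times\mathbf C_{u|v}(\lambda)\times(\mathcal D_\lambda\cap\mathbb Z^\ell_{\ge0})$$
*with $\deg A=D^-(S)+D^+(T)+\sum_j\kappa_j$. For the standard orders, its degree zero part is the isomorphism (1.1) of [K1].*

**Proof.** Inside a block, (5.2) gives
$$\kappa_{j+1}-\kappa_j=\rho_{j+1}-\rho_j-H_j(S)+H_j(T).$$
So dominance means $\kappa\in\mathcal D_\lambda$. Theorem 5.1 with $x=y=o$ says that $A\in\widehat{\mathbf M}_+$ exactly when all $\kappa_j\ge0$. Since $\pi$ preserves weights, $\deg A=\sum_j\rho_j$. This proves the first assertion.

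To find the degree zero part, we may standardize so that $o$ becomes $0$. By (5.1), $h_{\tilde c'}(0)\ge h_{c'}(0)$ and $h_{\tilde c}(0)\le h_c(0)$. Hence $D_j^\pm\ge0$.

If $D^-$ or $D^+$ vanishes, then $\mu(0)=0$ for each pair of adjacent columns. This means that $h_{c_{j+1}}\le h_{c_j}$ on $y\ge0$, that is, the filling is semistandard. Conversely, $h_{c'}\le h_c$ on $y\ge0$ implies $h_{\tilde c'}\le h_c$ and $h_{\tilde c}\ge h_{c'}$ there. By iteration, $D^\pm=0$ on semistandard fillings.

Thus $\deg A=0$ exactly when $\kappa=0$ and $S,T$ are semistandard. In that case $\rho=\nu=0$. Lemma 3.2(2) with $J=[1,N]$, applied to $w$ and $w^{-1}$, identifies $S$ and $T$ with the insertion tableaux of the reading words of $A$ and $A^t$. This is the map of [K1]. ∎

In Example 3.4 we have $\rho=(1,1)$, $(D_1^-,D_2^-)=(0,1)$, $D^+=0$ and $\kappa=(1,0)$.

Let $W^\pm_\lambda(x;q)=\sum_{T\in\mathbf C_{m|n}(\lambda)}q^{D^\pm(T)}x^{\operatorname{wt}T}$, and similarly for the second alphabet. Put $(q;q)_d=\prod_{i=1}^d(1-q^i)$. Taking characters in Corollary 5.3 gives
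$$\prod_{k\ge0}\frac{\prod_{|b|\ne|b'|}(1+q^kx_by_{b'})}{\prod_{|b|=|b'|}(1-q^kx_by_{b'})}=\sum_\lambda\frac{W^-_\lambda(x;q)\,W^+_\lambda(y;q)}{\prod_{t\ge1}(q;q)_{\lambda_t-\lambda_{t+1}}}.\tag{5.3}$$

**Remark 5.4.** The statistics $D^\pm$ are the two energy functions of the standardized tabloid. By [NY] (see also [LS]), both $W_\lambda^\pm$ equal $\sum_\mu K_{\mu'\lambda'}(q)\,hs_\mu$, where $K_{\mu'\lambda'}(q)$ is a Kostka–Foulkes polynomial and $hs_\mu$ a hook Schur function. So (5.3) itself is a supersymmetric specialization of Macdonald's Cauchy identity [Mac], and what Corollary 5.3 adds is a single bijective proof for all $m,n,u,v$. The case $n=v=0$ is the identity proved bijectively in [IMS], the case $m=u=0$ is the one in [IMSS], and $q=0$ is the super Cauchy identity of [K1].
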